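# Superunitary induction for Lie supergroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tuynman proved that the left-regular representation of a connected Lie supergroup is superunitary and has a unique maximal domain. This is the representation induced from the trivial subgroup. We extend his theorem to representations induced from closed subsupergroups of any odd codimension, and we determine exactly which homogeneous superspaces carry an invariant $L^2$-structure. For the notion of superunitarity due to de Goursac and Michel, we prove an induction theorem with no hypothesis on the subsupergroup. It assumes a growth condition on the inducing module, which is also necessary in finite dimension.

## 1. Introduction

A Lie supergroup $G$ is a Harish-Chandra pair $(G_0,\mathfrak g)$, with $G_0$ second countable but not necessarily connected. Representation spaces are complex.

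### Definitions

A *form* on a graded space is a homogeneous nondegenerate sesquilinear form $S$, linear in the second variable, with $S(y,x)=(-1)^{|x||y|}\overline{S(x,y)}$. A homogeneous operator $A$ is *skew* if $S(Ax,y)+(-1)^{|A||x|}S(x,Ay)=0$.

Consider the following data:

- a graded Hilbert space $\mathcal H$, with $\mathcal H_0\perp\mathcal H_1$, and a continuous form $S$ on it;
- a strongly continuous representation $\pi$ of $G_0$ by bounded even operators preserving $S$, with space of smooth vectors $\mathcal H^\infty$;
- a dense graded $G_0$-invariant subspace $D\subset\mathcal H^\infty$;
- a representation $\tau$ of $\mathfrak g$ on $D$ by skew operators, extending $d\pi$, with $\pi(g)\tau(X)\pi(g)^{-1}=\tau(\mathrm{Ad}_gX)$.

These data are a **T-representation** if $\pi$ is unitary. This is Tuynman's "proto super unitary representation" [T1]. A T-representation is **T-superunitary** if $(D,\tau)$ has no proper extension. By Zorn's lemma, every T-representation has a T-superunitary extension.

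The data are **GM-superunitary**, following de Goursac and Michel [GM], if $D=\mathcal H^\infty$ and the scalar product is $S(\cdot,J\cdot)$ for a *fundamental symmetry* $J$. This means that $J$ has the parity of $S$, preserves $S$, and satisfies $J^2x=(-1)^{(|S|+1)|x|}x$.

They are **standard unitary** [CCTV] if $D=\mathcal H^\infty$ and $S(x,y)=i^{|x|}\langle x,y\rangle$ for homogeneous $x$.

### Known results

Tuynman's main theorem [T1] says that, for connected $G$, the space $C_c^\infty(G)$ is a T-representation in $L^2(G)$ with a unique maximal extension. Carmeli, Cassinelli, Toigo and Varadarajan [CCTV] induced standard unitary representations from subsupergroups with $\mathfrak h_1=\mathfrak g_1$, so that $G/H$ is purely even. GM-superunitary representations have been constructed for Heisenberg and metaplectic supergroups [GM] and for $D(2,1;\alpha)$ [BC].

I know of no general superunitary induction theorem in positive odd codimension. In recent work on coadjoint orbits, Tuynman notes that he lacks a half-density construction of super Hilbert spaces [T2, §1].

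### Induced representations

Let $H\subset G$ be a closed subsupergroup. Let $M=G/H$ have dimension $d|n$, body $M_0$ and base point $o$, and put $V=\mathfrak g_1/\mathfrak h_1$. Let $\delta$ be the character of $H$ given by the Berezinian of $\mathrm{Ad}$ on $\mathfrak g/\mathfrak h$, with the absolute value taken on the even determinant.

Write $\delta=\varepsilon|\delta|$, where $\varepsilon(h)=\operatorname{sign}\det(\mathrm{Ad}_h|_V)$. The form on an inducing representation $\sigma$ is always required to satisfy
$$S(\sigma(h)x,\sigma(h)y)=\varepsilon(h)S(x,y),\qquad h\in H_0.$$
This is ordinary invariance when $H_0$ preserves the orientation of $V$, for instance when $H_0$ is connected.

An *inducing module* is a graded Fréchet space $E$ with such a continuous form $S_E$, a smooth even representation of $H_0$, and a compatible representation of $\mathfrak h$ by continuous skew operators. T-representations and GM-superunitary representations of $H$ give inducing modules (§2). Put
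$$I(\sigma)=\{f\in C^\infty(G;E): f(gh)=|\delta(h)|^{1/2}\sigma(h)^{-1}f(g)\}.$$
Let $I_c(\sigma)$ be the subspace of functions with compact support modulo $H_0$. It carries the left action of $G$ and the Berezin form
$$S(f,f')=\int_M S_E(f,f').$$

### New results

Consider the condition

**(U)** $\mathfrak h_1$ has an $H_0$-invariant complement $\mathfrak m$ in $\mathfrak g_1$, and $H_0$ preserves a scalar product on $\mathfrak m$.

**Theorem A.** Assume (U), and let $\sigma$ be a T-representation of $H$ in a Hilbert space $\mathcal K$. Then $I_c(\sigma)$ is a T-representation of $G$ in the unitarily induced space
$$\mathcal L=\operatorname{Ind}_{H_0}^{G_0}(\mathcal K\otimes\Lambda\mathfrak m^*).$$
If the scalar product of $\mathcal K$ comes from a fundamental symmetry, then that of $\mathcal L$ comes from a fundamental symmetry commuting with $G_0$.

**Theorem B.** In Theorem A, let $\mathcal K$ be finite-dimensional, and assume one of the following:

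(a) $M_0$ is compact;

(b) the image of $G_0$ in $GL(\mathfrak g_1)$ is relatively compact;

(c) $G$ has a finite-dimensional representation, injective on $\mathfrak g_1$, whose restriction to $H$ is standard unitary;

(d) $\mathfrak h_1=0$.

Let $L$ denote the left action of $U(\mathfrak g)$. Then $I_c(\sigma)$ has a unique T-superunitary extension, with domain
$$D_{\max}=\{f\in I(\sigma): L_uf\in\mathcal L\text{ for all }u\in U(\mathfrak g)\}.$$
Moreover, $I_c(\sigma)$ is dense in $D_{\max}$ for the seminorms $\|L_uf\|$. In cases (a) and (b), $D_{\max}=\mathcal L^\infty$.

Case (c) includes every closed subsupergroup of $U(p|r)\times U(q)$ in $G=U(p,q|r)$.

For $H=\{1\}$, Theorems A and B contain Tuynman's theorem: $\mathcal L$ is his space, with an equivalent norm. Even in this case they add the fundamental symmetry and the density statement. Our proof also avoids a step in the arXiv version of [T1], where an odd invariant vector field $X$ is written as $\partial/\partial\xi$. That step requires $[X,X]=0$.

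The next theorem gives the exact range of the $L^2$ theory. A retraction $M\to M_0$ identifies the half-densities on $M$ with the sections of an ordinary vector bundle on $M_0$. An *$L^2$-norm* is a norm obtained from some retraction by integrating a continuous density-valued Hermitian metric on that bundle. For a real vector space $W$, write $\underline W$ for the associated purely odd supermanifold.

**Theorem C.**

1. Let $\varepsilon=1$. The following are equivalent:

   (i) some $L^2$-norm on $I_c(1)$ is $G_0$-invariant;

   (ii) some $L^2$-norm makes $I_c(1)$ a T-representation;

   (iii) $H_0$ has relatively compact image in $GL(V)$, and $M\cong G_0\times_{H_0}\underline V$ as $G_0$-supermanifolds.

   The isomorphism in (iii) exists whenever $\mathfrak h_1$ has an $H_0$-invariant complement in $\mathfrak g_1$.

2. For the left-regular representation, $D_{\max}=\mathcal L^\infty$ if and only if $G_0$ has relatively compact image in $GL(\mathfrak g_1)$.

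For GM-superunitarity there is no geometric obstruction. A *weight* is a submultiplicative function $\omega:G_0\to[1,\infty)$ that is bounded on compact sets. Call an inducing module *moderate* if there are a weight $\omega$ on $G_0$ and a continuous graded Hilbert seminorm $q$ on $E$ such that
$$|S_E(x,y)|\le q(x)q(y),\qquad q(\sigma(h)x)\le\omega(h)q(x)\quad(h\in H_0).$$

**Theorem D.** Let $H$ be any closed subsupergroup of any Lie supergroup $G$. If $\sigma$ is moderate, then $I_c(\sigma)$, with its Berezin form, completes to a GM-superunitary representation $\mathcal H$ of $G$, and it is dense in $\mathcal H^\infty$. If $\sigma$ is finite-dimensional, such a completion exists if and only if $\sigma$ is moderate.

Every T-representation of $H$, and hence every standard unitary representation, is moderate with $\omega=1$.

If $M_0$ is compact, every GM-superunitary representation of $H$ is moderate too. Indeed, write $G_0=QH_0$ with $Q$ compact and $1\in Q$, and take
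$$\omega(g)=\sup\{\max(1,\|\sigma(h)\|):h\in Q^{-1}gQ\cap H_0\}.$$

Applying the theorems to the diagonal in $G\times G$ gives the following.

**Corollary.** For connected $G$, the two-sided regular representation on half-densities always has a GM-superunitary completion. It is a T-representation for some $L^2$-norm if and only if $G_0$ has relatively compact image in $GL(\mathfrak g_1)$.

## 2. Preliminaries

We use two facts about a continuous Hilbert representation of a Lie group.

- [P] A vector is smooth if and only if it lies in the domain of every product of generators. A dense invariant subspace consisting of smooth vectors is dense in the Fréchet space of smooth vectors.
- [DM] Every smooth vector is a finite sum $\sum\pi(\phi_i)v_i$ with $\phi_i\in C_c^\infty$.

**Gram operators.** Write $S(x,y)=\langle x,Ty\rangle$. If $S$ is odd, then $T$ is odd and self-adjoint. If $S$ is even, then $T$ is even, self-adjoint on $\mathcal H_0$ and skew-adjoint on $\mathcal H_1$. In both cases $T$ is normal and $|T|$ is even. These statements do not need nondegeneracy. They show that the scalar product comes from a fundamental symmetry exactly when $T$ is unitary, and then $J=T^{-1}$.

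**Inducing modules.** Skew operators are closable, since $S$ is continuous and nondegenerate. For a GM-superunitary representation of $H$ in $\mathcal K$, take $E=\mathcal K^\infty$. The odd operators are continuous by the closed graph theorem.

For a T-representation, let $E$ be the completion of its domain in the seminorms $\|\sigma(u)x\|$, $u\in U(\mathfrak h)$. Closability gives $E\subset\mathcal K^\infty$. The identity $\sigma(u)\sigma(h)x=\sigma(h)\sigma(\mathrm{Ad}_h^{-1}u)x$ shows that $H_0$ acts smoothly on $E$.

As usual, the action on an inducing module extends to $H$ by $\sigma(h\exp\eta)=\sigma(h)\exp\sigma(\eta)$ for $\eta\in\underline{\mathfrak h_1}$. The exponential is a finite sum.

**Functions.** An $E$-valued function is locally a sum $\sum f_I(x)\xi^I$ with smooth coefficients. Its value at a point $x$ of the body is $f_\emptyset(x)$. Forms extend to functions by the sign rule.

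Left and right translations give supercommuting representations $L$ and $R$ of $U(\mathfrak g)$. If $u\mapsto\check u$ is the antipode, then
$$(L_uf)(g)=(R_{\mathrm{Ad}_g^{-1}\check u}f)(g),\qquad g\in G_0.\tag{1}$$
Let $U_k$ be the $k$-th term of the usual filtration of $U(\mathfrak g)$, and fix a homogeneous basis $\mathcal B_k$ of $U_k$.

**Integration.** The map $G\to M$ is a locally trivial principal $H$-bundle. Evaluation on the translates of a fixed basis of $\mathfrak g/\mathfrak h$ identifies Berezin densities on $M$ with functions $\varphi$ on $G$ satisfying $\varphi(gh)=\delta(h)\varphi(g)$; see [AH]. On compactly supported densities, $\int_M$ is $G_0$-invariant and annihilates each $L_X\varphi$. Hence $S$ is well defined and invariant on $I_c(\sigma)$, and each $L_X$ is skew.

The form $S$ is also nondegenerate. In a trivializing chart it is $\int dx\,d\xi\,j\,S_E(f,f')$, with $j$ even and invertible. If $f_I(x_0)\ne0$, choose a homogeneous $y$ with $S_E(f_I(x_0),y)\neq0$. Then $f$ pairs nontrivially with $j^{-1}y\,\beta(x)\xi^{I^c}$ for a bump function $\beta$ concentrated near $x_0$.

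**Lemma 1.** Let $E$ be finite-dimensional. Suppose $I_c(\sigma)$ is dense in a Hilbert space $\mathcal H$, to which $S$ extends as a continuous form and the $G_0$-action extends as a continuous representation. Then there is a continuous $G_0$-equivariant map $\mathcal H^\infty\to I(\sigma)$, $v\mapsto f_v$, with
$$S(v,f')=\int_M S_E(f_v,f')\qquad(f'\in I_c(\sigma)).$$

*Proof.* The sections supported in a fixed compact set form a Fréchet space. Its inclusion in $\mathcal H$ has closed graph, by nondegeneracy and density, so it is continuous. Thus $S(v,\cdot)$ defines a distributional section $f_v$. On a small chart, $v\mapsto f_v$ is continuous from $\mathcal H$ into one fixed local Sobolev space.

For $v\in\mathcal H^\infty$ and $z\in U(\mathfrak g_0)$ we have $L_zf_v=f_{d\pi(z)v}$. Choose $Z_1,\dots,Z_d\in\mathfrak g_0$ spanning $TM_0$ on the chart. On the coefficient vector $(f_I)$, the operator $L_{Z_i}$ is $\sum_j a_{ij}(x,\xi)\partial_{x_j}$ plus terms of order zero in $x$. The even matrix $(a_{ij})$ is invertible, because its body is.

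So every $\partial_x^\alpha$ is a combination of operators $L_z$ with smooth matrix coefficients. All derivatives of $f_v$ therefore lie in the same local Sobolev space, and depend continuously on $v\in\mathcal H^\infty$. Sobolev's lemma finishes the proof. ∎

## 3. Proof of Theorem A

For any $H_0$-invariant complement $\mathfrak m$, the map
$$G_0\times_{H_0}\underline{\mathfrak m}\to M,\qquad[g,\xi]\mapsto g\exp(\xi)H\tag{2}$$
is the identity on bodies and is bijective on tangent spaces. It is therefore a $G_0$-equivariant isomorphism.

The map $(g,\xi)\mapsto g\exp\xi$ reduces the structure group of $G\to M$ to $H_0$. Hence $f\mapsto F(g,\xi)=f(g\exp\xi)$ identifies $I(\sigma)$ with the space of all smooth $F:G_0\to E\otimes\Lambda\mathfrak m^*$ satisfying
$$F(gh,\xi)=|\delta(h)|^{1/2}\sigma(h)^{-1}F(g,\mathrm{Ad}_h\xi),\qquad h\in H_0.\tag{3}$$

Now assume (U), and use orthonormal coordinates $\xi_1,\dots,\xi_n$ on $\mathfrak m$. On $H_0$, the character $|\delta|$ is the absolute determinant on $\mathfrak g_0/\mathfrak h_0$. So (3) is Mackey's equivariance condition for $\mathcal L$. The smooth solutions with compact support modulo $H_0$ are dense in $\mathcal L$. Indeed, they include the $H_0$-averages of $C_c^\infty(G_0)\otimes E\otimes\Lambda\mathfrak m^*$, and $E$ is dense in $\mathcal K$.

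Over $G_0\times\underline{\mathfrak m}$, the density bundle of $M$ has two trivializations. One comes from the fixed basis of $\mathfrak g/\mathfrak h$, translated by $g\exp\xi$. The other comes from its even part, translated by $g$, together with the vectors $\partial_{\xi_i}$. Both are $G_0$-invariant, and both transform by $\delta$ under $H_0$. Their ratio is therefore a real, even, $H_0$-invariant function $\Delta(\xi)$. With compatible bases, $\Delta(0)=1$. Thus
$$\int_M\varphi=\int_{M_0}\int d\xi\,\Delta(\xi)\,\varphi(g\exp\xi).$$

Embed $I_c(\sigma)$ in $\mathcal L$ by $f\mapsto\Delta^{1/2}F$. Multiplication by $\Delta^{1/2}$ is invertible and preserves (3). So the embedding is $G_0$-equivariant and has dense image. The image consists of smooth vectors, on which the generators are the operators $L_Z$.

The form $S$ becomes the integral over $M_0$ of the fibre form
$$(x\xi^I,\ y\xi^{I'})\longmapsto
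\begin{cases}\pm S_{\mathcal K}(x,y),&I'=I^c,\\0,&\text{otherwise,}\end{cases}$$
where the sign depends only on $I$ and $|y|$. The Gram operator of this form is $T_{\mathcal K}\otimes1$ composed with a unitary operator.

This Gram operator commutes with $H_0$. Indeed, $H_0$ acts unitarily on the fibre, and it multiplies each of $S_{\mathcal K}$ and $\int d\xi$ by $\varepsilon$. Acting pointwise, it gives the Gram operator $T$ of $S$ on $\mathcal L$. So $T$ is bounded, injective, and commutes with $G_0$. It is unitary if $T_{\mathcal K}$ is. The remaining axioms were checked in §2. ∎

## 4. Proof of Theorem B

The problem is to find cutoff functions whose odd derivatives stay bounded when $\mathrm{Ad}_g$ is unbounded. We first cut off with a superfunction built from matrix coefficients, and then with functions on the body.

Case (d) is contained in case (c). The $G$-module $U(\mathfrak g_{\mathbb C})/U(\mathfrak g_{\mathbb C})\mathfrak g_0$ is isomorphic to $\Lambda\mathfrak g_1\otimes\mathbb C$ as a $G_0$-module, and $\mathfrak g_1$ acts injectively on it. Under (d) and (U), it is unitary for $H=H_0$.

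In cases (b) and (c), $H_0$ preserves a norm on $\mathfrak g_1$, which we fix. Put
$$\Omega_t=\{g\in G_0:\|\mathrm{Ad}_g^{\pm1}|_{\mathfrak g_1}\|\le t\}.$$
For $f\in I(\sigma)$ or $f\in C^\infty(M)$, let $|f|_g$ be the norm of the coefficient vector of $f(g\exp\xi)$. Up to signs, these coefficients are $(R_{w_I}f)(g)$, where the $w_I$ are the antisymmetrized monomials in the basis of $\mathfrak m$.

The norm of $\mathcal L$ is equivalent to $(\int_{M_0}|f|_g^2)^{1/2}$. For $\chi\in C^\infty(M)$ we have $|\chi f|_g\le C|\chi|_g|f|_g$.

**Lemma 2.** Given $u\in U(\mathfrak g)$ and $t$, there are a constant $C$ and finitely many $z_j\in U(\mathfrak g_0)$ such that
$$|L_uf|_g\le C\sum_j|L_{z_j}f|_g$$
for all $g\in\Omega_t$ and all $f$ in $I(\sigma)$ or $C^\infty(M)$.

*Proof.* Let $\mathfrak g'=[\mathfrak g_1,\mathfrak g_1]\oplus\mathfrak g_1$. For $g\in\Omega_t$, the operators $\mathrm{Ad}_g^{\pm1}$ are uniformly bounded on $\mathfrak g'$. Since $U(\mathfrak g)=U(\mathfrak g')U(\mathfrak g_0)$, we may assume $u\in U(\mathfrak g')$.

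By (1), $(R_{w_I}L_uf)(g)=\pm(R_vf)(g)$, where $v=(\mathrm{Ad}_g^{-1}\check u)w_I$. This element stays in a bounded subset of a finite-dimensional subspace of $U(\mathfrak g')$. By the Poincaré–Birkhoff–Witt theorem, it is a combination with bounded coefficients of finitely many fixed products $z\,w_{I'}\,y$. Here $z\in U(\mathfrak g_0')$ and $y$ is a monomial in $\mathfrak h_1$.

By $H$-equivariance, $R_y$ acts on $f$ by a constant matrix. By (1) again,
$$(R_zR_{w_{I'}}f)(g)=(R_{w_{I'}}L_{\mathrm{Ad}_g\check z}f)(g).$$
Finally, $\mathrm{Ad}_g\check z$ stays bounded in a finite-dimensional subspace of $U(\mathfrak g_0')$. ∎

We now prove that $I_c(\sigma)$ is dense in $D_{\max}$. In case (a) the two spaces are equal, so assume (b) or (c).

Let $f\in D_{\max}$, and suppose that even functions $\chi_k\in C^\infty(M)$ satisfy:

- on any given compact set, $\chi_k=1$ in a neighbourhood for all large $k$;
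- for each $u$, $|L_u\chi_k|_g$ is bounded on $\operatorname{supp}f$, uniformly in $k$.

Then $\chi_kf\to f$ in $D_{\max}$, by the Leibniz rule and dominated convergence. We use this twice.

**Step 1: reduction to functions supported in some $\Omega_t$.** In case (b), $\Omega_t=G_0$ for large $t$.

In case (c), let $(\rho,W)$ be the given representation, $S_W$ its standard $H$-invariant form, and $(e_j)$ a homogeneous orthonormal basis. The function
$$\nu_W(g)=\operatorname{Re}\sum_j i^{-|e_j|}S_W\big(\rho(g^{-1})e_j,\rho(g^{-1})e_j\big)$$
on the supergroup $G$ is even and right $H$-invariant. Its value at $g\in G_0$ is $\|\rho(g)^{-1}\|_{HS}^2$.

The dual form on $W^*$ is also $H$-invariant. On each homogeneous part it is a nonzero multiple of the dual scalar product. Dividing by these multiples in place of $i^{|e_j|}$, we obtain in the same way a function $\nu_{W^*}$ with values $\|\rho(g)\|_{HS}^2$. Put $\nu=\nu_W+\nu_{W^*}\in C^\infty(M)$.

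Every $L_uR_v\nu$ is a fixed quadratic expression in the matrix entries of $\rho(g)^{\pm1}$ and their conjugates. Hence
$$|(L_uR_v\nu)(g)|\le C_{u,v}\,\nu(g),\qquad g\in G_0.\tag{4}$$

Choose $\theta\in C_c^\infty(\mathbb R)$ equal to $1$ near $0$, and put $\chi_k=\theta(\nu/k)$. By the chain rule, $L_uR_v\chi_k$ is a linear combination of terms
$$\theta^{(r)}(\nu/k)\prod_{j=1}^r\big(L_{u_j}R_{v_j}\nu/k\big).$$
By (4), their values on $G_0$ are bounded uniformly in $k$. So $\chi_kf\to f$.

On the support of $\chi_k$, both $\rho(g)$ and $\rho(g)^{-1}$ are bounded. Since $\rho(\mathrm{Ad}_gX)=\rho(g)\rho(X)\rho(g)^{-1}$ and $\rho$ is injective on $\mathfrak g_1$, this support lies in some $\Omega_t$.

**Step 2: functions supported in $\Omega_t$.** Let $(Q_k)$ be a compact exhaustion of $M_0$, and let $\mu\in C_c^\infty(G_0)$ have integral $1$. Put $\zeta_k=\mu*1_{Q_k}\in C_c^\infty(M_0)$. These functions are eventually $1$ near each compact set, and $|L_z\zeta_k|\le\|L_z\mu\|_1$ for $z\in U(\mathfrak g_0)$.

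Pull them back by the $G_0$-equivariant projection $M\to M_0$ given by (2). Lemma 2 bounds $|L_u\zeta_k|_g$ on $\Omega_t$, uniformly in $k$. Thus $\zeta_kf\to f$, and $\zeta_kf\in I_c(\sigma)$. This proves density.

**Uniqueness.** By density, the operators $L_X$ are skew on $D_{\max}$. Since the generators of $G_0$ are closed, density also gives $D_{\max}\subset\mathcal L^\infty$, with $d\pi(Z)=L_Z$ there. The space $D_{\max}$ is clearly invariant under $G_0$ and $\mathfrak g$. So it is a T-representation.

Let $(D',\tau')$ be any T-representation extending $I_c(\sigma)$. By Lemma 1, $D'\subset I(\sigma)$. For homogeneous $X$ and $f\in D'$, and any $f'\in I_c(\sigma)$,
$$S(\tau'(X)f,f')=-(-1)^{|X||f|}S(f,L_Xf')=\int_MS_E(L_Xf,f').$$
Hence $\tau'(X)f=L_Xf$, and iterating gives $D'\subset D_{\max}$. So $D_{\max}$ is the unique maximal extension.

Finally, by Lemma 1, every $f\in\mathcal L^\infty$ is a smooth section with $L_zf\in\mathcal L$ for all $z\in U(\mathfrak g_0)$. This gives $f\in D_{\max}$ directly in case (a), and by Lemma 2 in case (b). ∎

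## 5. Proof of Theorem C

**Part 1.** The last assertion is (2), and (ii)⇒(i) is trivial.

Assume (iii). Use oriented orthonormal coordinates on the fibres of $G_0\times_{H_0}\underline V$. Half-densities on $M$ become half-densities on $M_0$ with values in $G_0\times_{H_0}\Lambda V^*$. The argument of §3, with $\Delta=1$, then proves (ii).

Assume (i), for a retraction $r$ with associated vector bundle $\mathcal E\to M_0$. Each $g\in G_0$ acts on sections of $\mathcal E$ by a diffeomorphism of $M_0$ composed with a differential operator, since super coordinate changes are finite Taylor expansions. A differential operator that is bounded in $L^2$ has order zero, as one sees by testing on sections $e^{it\phi}f$. So $G_0$ acts by bundle maps, and these preserve the density-valued metric pointwise.

For $a\in C^\infty(M_0)$ we now have
$$(g\cdot r^*a)(g\cdot f)=g\cdot\big((r^*a)f\big)=r^*(g\cdot a)\,(g\cdot f).$$
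Thus $r$ is equivariant, and $M\cong G_0\times_{H_0}P$ with $P=r^{-1}(o)$.

The real function algebra $\mathcal O(P)$ is a Grassmann algebra, and the fibre $\mathcal E_o$ is free of rank one over its complexification. The group $H_0$ acts on $\mathcal E_o$ by scalar multiples of unitary operators. Its action on $\mathcal O(P)$ is obtained by conjugating multiplication operators, so it has relatively compact image.

Let $\mathfrak n$ be the nilpotent ideal of $\mathcal O(P)$. By compactness, $\mathfrak n^3\cap\mathcal O(P)_1$ has an $H_0$-invariant complement in $\mathcal O(P)_1$. This complement is isomorphic to $\mathfrak n/\mathfrak n^2=V^*$ and freely generates $\mathcal O(P)$. So $P\cong\underline V$ equivariantly, and (iii) follows.

**Part 2.** Sufficiency is Theorem B(b).

Conversely, suppose $D_{\max}=\mathcal L^\infty$. Let $a$ be a smooth vector of $L^2(G_0)$, and put $f(g\exp\xi)=a(g)\xi_j$. By (1), for $X\in\mathfrak g_1$,
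$$(L_Xf)(g)=\pm a(g)\,\xi_j(\mathrm{Ad}_g^{-1}X).$$
So multiplication by any matrix coefficient $b$ of $\mathrm{Ad}_g^{-1}|_{\mathfrak g_1}$ maps $L^2(G_0)^\infty$ into $L^2(G_0)$. This map is continuous by the closed graph theorem.

Normalized right translations are unitary and commute with left translations. They therefore preserve the defining seminorms of $L^2(G_0)^\infty$. For fixed $0\ne a\in C_c^\infty(G_0)$ we obtain
$$\sup_{y\in G_0}\int|b(gy)|^2|a(g)|^2\,dg<\infty.$$
On $\mathfrak g_1$ we have $\|\mathrm{Ad}_y^{-1}\|\le\|\mathrm{Ad}_{gy}^{-1}\|\,\|\mathrm{Ad}_g\|$. So the image of $G_0$ in $GL(\mathfrak g_1)$ is a bounded group, and hence is relatively compact. ∎

## 6. Proof of Theorem D

We combine an abstract completion theorem with a global bound for the Berezin integral.

### 6.1 A completion theorem

**Proposition 3.** Let $D$ be a graded space with a form $S$. Let $G_0$ act on $D$ by even operators $\pi(g)$ preserving $S$. Let $\tau$ be a representation of $\mathfrak g$ on $D$ by skew operators, with $\pi(g)\tau(X)\pi(g)^{-1}=\tau(\mathrm{Ad}_gX)$. Let $p$ be a graded Hilbert seminorm on $D$, and put
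$$p_N(x)^2=\sum_{u\in\mathcal B_N}p(\tau(u)x)^2.$$
Assume:

1. $p(\pi(g)x)\le C(g)p(x)$, with $C$ bounded on compact sets;
2. each orbit map is $p$-continuous, and $t^{-1}(\pi(\exp tZ)x-x)\to\tau(Z)x$ in $p$ for $Z\in\mathfrak g_0$;
3. $|S(x,y)|\le Cp_N(x)p_N(y)$ for some $N$ and $C$.

Then these data extend to a GM-superunitary representation $\mathcal H$, with $D$ dense in $\mathcal H^\infty$.

Two ingredients of the proof are classical in the theory of indefinite inner products: the passage to $|T|$ (see [B]), and the lifting lemma of Krein, Reid, Lax and Dieudonné. We include the arguments.

*Proof.* **A first completion.** Increase $N$ so that $N\ge\dim\mathfrak g_1$. By assumption 3, $p_N$ is a norm. It satisfies assumptions 1 and 2, because $\tau(u)\pi(g)=\pi(g)\tau(\mathrm{Ad}_g^{-1}u)$. So the completion $\mathcal H_+$ carries a continuous representation of $G_0$. By [P], $D$ is a dense subspace of $\mathcal H_+^\infty$.

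An ordered monomial of degree $N+1$, with the odd factors placed first, ends in an even factor. Hence $U_{N+1}=U_N+U_N\mathfrak g_0$. For $X\in\mathfrak g_1$ and a basis $(Z_i)$ of $\mathfrak g_0$, this gives
$$p_N(\tau(X)x)\le C\Big(p_N(x)+\sum_ip_N(\tau(Z_i)x)\Big).$$
Since $U(\mathfrak g_0)X\subset\mathfrak g_1U(\mathfrak g_0)$, the operator $\tau(X)$ extends to a continuous endomorphism of $\mathcal H_+^\infty$.

**The space $\mathcal H$.** The extension of $S$ to $\mathcal H_+$ may be degenerate. Let $T$ be its Gram operator, and let $\mathcal H$ be the Hausdorff completion of $\mathcal H_+$ for $\langle x,|T|y\rangle_+$. The form $S$ passes to $\mathcal H$. Its Gram operator there is the polar factor of the normal operator $T$, which is unitary on $\mathcal H$. So $\mathcal H$ has a fundamental symmetry. The space $D$ embeds in $\mathcal H$, because $S$ is nondegenerate on $D$.

**Lifting operators.** Let $A$ and $B$ be contractions on $\mathcal H_+$ with $S(Ax,y)=S(x,By)$. Then $TB=A^*T$, so
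$$(B^*|T|B)^2\le B^*|T|^2B\le|T|^2.$$
Since the square root is operator monotone, $B^*|T|B\le|T|$. By scaling, any bounded $B$ with a bounded $S$-adjoint $A$ induces an operator on $\mathcal H$ of norm at most $\max(\|A\|,\|B\|)$.

Apply this to $B=\pi(g)$ and $A=\pi(g^{-1})$. We obtain a locally bounded representation on $\mathcal H$. It is strongly continuous because it is so on $D$. Again $D$ is a dense subspace of $\mathcal H^\infty$, by [P].

**The odd operators.** Let $X\in\mathfrak g_1$ and $\phi\in C_c^\infty(G_0)$. The operator $B=\tau(X)\pi(\phi)$ is bounded on $\mathcal H_+$. On homogeneous $x\in D$, an $S$-adjoint is
$$Ax=-(-1)^{|x|}\int\overline{\phi(g)}\,\tau(\mathrm{Ad}_g^{-1}X)\,\pi(g^{-1})x\,dg.$$
Expand $\mathrm{Ad}_g^{-1}X$ in a basis $(X_j)$ of $\mathfrak g_1$. Up to the parity sign, $A$ becomes a finite sum $\sum_j\tau(X_j)\pi(\phi_j)$, so it is bounded. Hence $B$ induces a bounded operator on $\mathcal H$. By continuity,
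$$S(\tau(X)x,\pi(\phi)v)=-(-1)^{|x|}S(x,Bv)\qquad(x\in D,\ v\in\mathcal H).$$

By [DM], for every $v\in\mathcal H^\infty$ there is therefore a vector $Xv\in\mathcal H$ such that
$$S(\tau(X)x,v)=-(-1)^{|x|}S(x,Xv)\qquad(x\in D\text{ homogeneous}).$$
This identity determines $Xv$. It also shows that $v\mapsto Xv$ extends $\tau(X)$ and has closed graph. So this map is continuous from $\mathcal H^\infty$ to $\mathcal H$.

Using $U(\mathfrak g_0)X\subset\mathfrak g_1U(\mathfrak g_0)$ once more, $\tau(X):D\to D$ is continuous for the topology of $\mathcal H^\infty$. It therefore extends to an endomorphism of $\mathcal H^\infty$. The bracket relations, equivariance and skewness persist by density. ∎

### 6.2 A bound for the Berezin integral

Let $dg$ be a left Haar measure on $G_0$. The next lemma is a standard weighted word-length construction, of the kind used by Struble and by Haagerup and Przybyszewska.

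**Lemma 4.** Every weight $\omega_0$ is dominated by a weight $\omega$ that has compact sublevel sets and satisfies $\omega(g^{-1})=\omega(g)$ and $\int\omega^{-1}dg<\infty$.

*Proof.* Let $B$ be a compact neighbourhood of $1$, and let $(Q_j)_{j\ge1}$ be an exhaustion of $G_0$ by symmetric compact sets. Choose finite sets $F_j$ with $BQ_j\subset F_jB$, and integers
$$l_j\ge j+\log|F_j|+\log\sup_{Q_j}\omega_0.$$
Put $\omega=e^\ell$, where
$$\ell(g)=\min\{l_{j_1}+\dots+l_{j_r}:r\ge1,\ g\in Q_{j_1}\cdots Q_{j_r}\}.$$
All the properties except integrability are immediate. Since $Q_{j_1}\cdots Q_{j_r}\subset F_{j_1}\cdots F_{j_r}B$,
$$\int\omega^{-1}dg\le\operatorname{vol}(B)\sum_{r\ge1}\Big(\sum_{j\ge1}e^{-j}\Big)^r<\infty.\qquad∎$$

Fix such a weight with $\omega(g)\ge\|\mathrm{Ad}_g\|$. Then $\mathrm{Ad}_g^{\pm1}$ has norm $O(\omega(g)^k)$ on $U_k$. Put
$$\omega_M(g)=\min_{h\in H_0}\omega(gh).$$
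This is a Borel function on $M_0$, bounded on compact sets.

**Proposition 5.** Let $a\ge1$ and $b=(a+n)(n+1)$. There is a constant $C$ such that every compactly supported smooth density $\varphi$ on $M$ satisfies
$$\Big|\int_M\varphi\Big|\le C\sum_{u\in\mathcal B_n}\int_{G_0}|(L_u\varphi)(g)|\,\omega(g)^{-a}\,\omega_M(g)^b\,dg.$$

*Proof.* **A local bound.** Choose a real even function $c$, compactly supported in a small chart at $o$, whose values are nonnegative and equal to $1$ near $o$.

On this chart, $\int_Mc\psi$ is the ordinary integral of the value of $\partial_{\xi_n}\cdots\partial_{\xi_1}(c\psi)$. The fundamental vector fields span the tangent sheaf of $M$. So this differential operator of order $n$ is a combination of the $L_u$, $u\in\mathcal B_n$, with compactly supported function coefficients.

Lift the integral to $G_0$, using a local section and a compact neighbourhood of $1$ in $H_0$. We obtain a compact set $Q\subset G_0$ such that
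$$\Big|\int_Mc\psi\Big|\le C\sum_{u\in\mathcal B_n}\int_Q|(L_u\psi)(k)|\,dk\tag{5}$$
for all smooth densities $\psi$.

**A partition of unity.** Put $\lambda=a+n$. For $s<\infty$, define the smooth even function
$$A=\int_{\omega(y)\le s}\omega(y)^{-\lambda}\,(y\cdot c)\,dy$$
on $M$. All constants below are independent of $s$ and $\varphi$.

Since $L_u(y\cdot c)=y\cdot L_{\mathrm{Ad}_y^{-1}u}c$, for $u\in\mathcal B_n$ and $g\in G_0$ we have
$$|(L_uA)(g)|\le C\int\omega^{-a}\,dy\le C'.$$

Choose a compact neighbourhood $B$ of $1$ with $c(k^{-1}o)=1$ for $k\in B$. Represent a point of $\operatorname{supp}\varphi$ by an element $g$ with $\omega(g)=\omega_M(g)$. For $y\in gB$ we have $(y\cdot c)(g)=1$ and $\omega(y)\le C\omega_M(g)$. So, if $s$ is large enough,
$$A(g)\ge C^{-1}\omega_M(g)^{-\lambda}\quad\text{on }\operatorname{supp}\varphi.$$

Thus $\psi=\varphi/A$ is a smooth compactly supported density. Its derivatives of order at most $n$ involve at most $n+1$ powers of $A^{-1}$. Therefore
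$$\sum_{u\in\mathcal B_n}|(L_u\psi)(g)|\le C\,\omega_M(g)^{b}\sum_{u\in\mathcal B_n}|(L_u\varphi)(g)|.\tag{6}$$

**Summation.** By invariance of the Berezin integral,
$$\int_M\varphi=\int_MA\psi=\int_{\omega(y)\le s}\omega(y)^{-\lambda}\Big(\int_Mc\,(y^{-1}\cdot\psi)\Big)dy.$$
Apply (5) and the identity $L_u(y^{-1}\cdot\psi)(k)=(L_{\mathrm{Ad}_yu}\psi)(yk)$. This gives
$$\Big|\int_M\varphi\Big|\le C\sum_{u\in\mathcal B_n}\int_Q\int_{G_0}\omega(y)^{-a}\,|(L_u\psi)(yk)|\,dy\,dk.$$
Substitute $g=yk$. For $k\in Q$, this changes the measure and the weight by bounded factors. Now (6) proves the proposition. ∎

### 6.3 End of the proof

**Sufficiency.** Let $\sigma$ be moderate, with seminorm $q$. Choose $\omega$ as in §6.2, dominating also the weight for $\sigma$. On $H_0$ we have $|\delta|\le\omega^{d+n}$.

Put $e=1+(d+n)/2$. A point of the support of $f\in I_c(\sigma)$ has the form $kh$, with $k$ in a fixed compact set and $h\in H_0$. Equivariance therefore gives
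$$q(f(g))\le C_f\,\omega(g)^e,\qquad g\in G_0.\tag{7}$$

Take $a=2e+1$, let $b$ be as in Proposition 5, and define
$$w=\omega^{-a}\omega_M^{\,b},\qquad p(f)^2=\int_{G_0}q(f(g))^2\,w(g)\,dg.$$
This integral is finite by (7), since $\omega_M$ is bounded on the support of $f$ and $\omega^{-1}$ is integrable. We check the assumptions of Proposition 3.

1. We have $w(yg)\le\omega(y)^{a+b}w(g)$. Hence $p(y\cdot f)^2\le\omega(y)^{a+b}p(f)^2$.

2. For $y$ in a compact set, the translates $y\cdot f$ and $y\cdot L_Zf$ satisfy (7) uniformly. They also have a common compact support modulo $H_0$. The difference quotients along $\exp tZ$ are averages of such translates of $L_Zf$. Dominated convergence gives both required limits.

3. By the Leibniz rule, for $u\in\mathcal B_n$ and $g\in G_0$,
$$|L_u(S_E(f,f'))(g)|\le C\sum_{u',u''\in\mathcal B_n}q\big((L_{u'}f)(g)\big)\,q\big((L_{u''}f')(g)\big).$$
Proposition 5 and the Cauchy–Schwarz inequality give $|S(f,f')|\le Cp_n(f)p_n(f')$.

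Proposition 3 now provides the required completion.

**Necessity.** Let $E$ be finite-dimensional, and suppose that a completion $\mathcal H$ exists. By Lemma 1, there is a $k$ such that $|f(1)|\le C\|f\|_k$ on $I_c(\sigma)$. Here $\|\cdot\|_k$ is the $k$-th Sobolev norm of the $G_0$-representation $\mathcal H$.

Given $x\in E$, choose $f\in I_c(\sigma)$ with $f(1)=x$. For $h\in H_0$ we have $(\pi(h)f)(1)=|\delta(h)|^{-1/2}\sigma(h)x$. Hence
$$|\sigma(h)x|\le C_x\,|\delta(h)|^{1/2}\,\|\pi(h)\|\,\max(1,\|\mathrm{Ad}_h^{-1}\|)^k.$$
Each factor on the right is dominated by a weight on $G_0$. Letting $x$ run through a basis of $E$ shows that $\sigma$ is moderate. ∎

## 7. Limits of the results

The conclusions of Theorems A and D cannot always be achieved on the same space, even for the regular representation. Take $G_0=\mathbb R$ and $\mathfrak g_1=\mathbb RX$, with $\mathrm{Ad}_tX=e^tX$ and $[X,X]=0$. Suppose that $\pi$ is unitary and that $\tau(X)$ is skew on all of $\mathcal H^\infty$. Then $\tau(X)$ is continuous there, so
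$$e^t\|\tau(X)v\|=\|\tau(X)\pi(-t)v\|$$
is bounded in $t$. This forces $\tau(X)=0$.

The Hilbert norm in Theorem D depends on choices, and I do not claim that it is canonical. Theorem C(1) concerns $L^2$-norms only. I do not know whether the maximal extension in Theorem B is unique under (U) alone.
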